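\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\hf}{\frac{1}{2}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The discrete Nahm correspondence]{A short proof of the discrete Nahm
correspondence for $\SU(N)$ hyperbolic monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan identified framed $\SU(N)$ hyperbolic monopoles of integral or
half-integral mass with solutions of the $(N-1)$-interval discrete Nahm
equations. We deduce his theorem from the ordinary ADHM theorem by
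diagonalising one unitary matrix and counting the winding of one determinant.
The deduction uses no twistor space, equivariant cohomology or index theorem.
We then use the correspondence to exhibit two inequivalent $\SU(3)$ monopoles
with the same $\mathrm{U}(1)$ connections at infinity.
\end{abstract}
\maketitle

\section{Outline}

The discrete Nahm equations of Braam and Austin \cite{BA} ask for a finite
chain of $k\times k$ matrices satisfying
\[
\beta_{j-\hf}\gamma_j=\gamma_j\beta_{j+\hf},\qquad
\bigl[\beta_{j+\hf},\beta_{j+\hf}^*\bigr]
=\gamma_j^*\gamma_j-\gamma_{j+1}\gamma_{j+1}^*,
\]
with a rank one condition at the ends. They classify $\SU(2)$ monopoles on
$H^3$, as Nahm's differential equations do on $\mathbb{R}^3$ \cite{Hit}.
Hurtubise and Murray \cite{HM} extended the euclidean theory to $\SU(N)$ by
joining $N-1$ intervals which carry matrices of different sizes. Chan found
the hyperbolic counterpart, and his main theorem \cite[Theorem 5]{Chan}
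matches its solutions with framed $\SU(N)$ monopoles on $H^3$ (see also
\cite{Thesis}). This paper gives a short proof of that result, which is
Theorem \ref{thm:main} below.

Like \cite{BA} and \cite{Chan}, we follow Atiyah \cite{At} in regarding a
monopole as a circle-invariant instanton, and we start from the ADHM
classification of instantons. Two things must then be proved. The ADHM
matrices of a monopole break into blocks, and the sizes of the blocks are the
partial sums of the magnetic charges.

For the first, Chan passes to holomorphic bundles on $\mathbb{P}^2$ by
Donaldson's theorem \cite{Don} and lifts a $\CC^\times$-action to their monads,
following Norbury \cite[Proposition 1]{Chan}. Nakajima \cite[\S2(ii)]{Nak} gives
a concise form of this fixed point argument for framed sheaves, and Lang
\cite{Lang} treats symmetric $\mathrm{Sp}(n)$ data by Lie theory. For the second,
Braam and Austin use the equivariant index theorem, and Chan uses equivariant
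Chern characters and localisation on twistor space.

Here no group action is lifted to the ADHM data of a given monopole. We rotate
once, through an angle of infinite order. The ADHM theorem returns a unitary
matrix, and the blocks are its eigenspaces (Proposition \ref{prop:grading}).
Two neighbouring blocks, of sizes $d_-$ and $d_+$, then fit into a square matrix
which is invertible at each point $x$ of the boundary plane of $H^3$. In a
frame at infinity its determinant behaves like $x^{d_+}\bar x^{d_-}$, and this
shows that the jump $d_+-d_-$ is the charge (Proposition \ref{prop:jump}).

The conclusions of these two propositions belong to the authors just named;
what is offered is a more elementary route to them. Lemma \ref{lem:stable} and
its use for uniqueness are standard for quiver varieties, as is the device of
replacing a circle by one generic element. The matrix in Proposition
\ref{prop:jump} is built from what \cite[\S5]{Chan} calls a small monad. The only
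substantial result we quote is the ADHM bijection, in a form which mentions
neither a symmetry nor a magnetic charge.

Chan also states that an $\SU(N)$ monopole is determined by its
$\mathrm{U}(1)$ connections at infinity. Section \ref{sec:boundary} shows that
this second statement fails for $N=3$.

\section{Monopoles and Instantons}

Give $S^4=\CC^2\cup\{\infty\}$ the coordinates $(x,y)$ and the complex
orientation, and put $W=\CC^N$. A \emph{framed instanton} is a Hermitian bundle
$E\to S^4$ with an anti-self-dual $\SU(N)$ connection and an identification
$E_\infty=W$. The rotations $R_\theta(x,y)=(x,e^{\ii\theta}y)$ fix the sphere
$S^2_\infty=\{y=0\}\cup\{\infty\}$, whose complement is conformal to
$H^3\times S^1$.

Fix real numbers $p_1<\dots<p_N$ with sum zero and integer differences. This
includes the integral and half-integral masses of \cite{Chan}. Throughout,
\[
j\in p_1+\ZZ,\qquad s\in p_1+\tfrac12+\ZZ,\qquad c^{t}=e^{\ii t\theta},\qquad
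\lambda=\diag(c^{p_1},\dots,c^{p_N}).
\]
Let $W_j$ be the $i$-th coordinate line of $W$ if $j=p_i$, and zero if $j$ is
not one of the $p_i$.

\begin{defn}
A \emph{framed $\SU(N)$ hyperbolic monopole of mass $p$} is a framed instanton
for which every $R_\theta$ lifts to a unitary bundle map $\tilde R_\theta$ that
preserves the connection and equals $\lambda$ on $E_\infty$.
\end{defn}

Parallel transport recovers such a lift from its value on $E_\infty$. Hence the
lifts are unique, they form a smooth action of the circle or of a finite cover,
and any isomorphism of framed instantons intertwines them. So this is the usual
notion of a framed circle-invariant instanton, with the usual isomorphisms.

Over $S^2_\infty$ the lifts are parallel automorphisms. There $E$ splits into
parallel subbundles $E_j$, on which $\tilde R_\theta=c^j$, and the fibre of $E_j$
at $\infty$ is $W_j$. The \emph{charges} are the integers $k_i=\deg E_{p_i}$,
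whose sum is zero. We compute degrees by clutching. If $u$ is a continuous
frame of $E_j$ over the $x$-plane and $v=ut$ is a frame which extends over
$\infty$, then $\deg E_j$ is the winding number of $\det t$ on a large
anticlockwise circle. In this convention $\mathcal{O}(k)$ has degree $k$.

Now let $V$ be a finite-dimensional Hermitian space and
$K=V\oplus V\oplus W$. Given linear maps $\alpha_1,\alpha_2:V\to V$, $a:V\to W$
and $b:W\to V$, put
\[
A(x,y)=\begin{bmatrix}x+\alpha_1\\ y+\alpha_2\\ a\end{bmatrix}:V\to K,\qquad
B(x,y)=\begin{bmatrix}-y-\alpha_2& x+\alpha_1& b\end{bmatrix}:K\to V.
\]
We call $D=(\alpha_1,\alpha_2,a,b)$ \emph{ADHM data} if $A(x,y)$ is injective
for all $(x,y)\in\CC^2$ and
\begin{equation}\label{eq:adhm}
[\alpha_1,\alpha_2]+ba=0,\qquad
[\alpha_1,\alpha_1^*]+[\alpha_2,\alpha_2^*]+bb^*-a^*a=0.
\end{equation}
These equations say that $BA=0$ and $BB^*=A^*A$. Thus $A$ and $B^*$ are both
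injective and their images are orthogonal. An isomorphism $D\to D'$ is a
unitary map $g:V\to V'$ with
$D'=(g\alpha_1g^{-1},g\alpha_2g^{-1},ag^{-1},gb)$.

\begin{thm}[ADHM \cite{ADHM}; see \cite{Don} and {\cite[\S3.3]{DK}}]
\label{thm:adhm}
For ADHM data $D$, the spaces
\[
E_{(x,y)}=\ker B(x,y)\cap\bigl(\im A(x,y)\bigr)^\perp,\qquad
E_\infty=0\oplus0\oplus W
\]
form a smooth subbundle of $S^4\times K$. Orthogonal projection of the trivial
connection makes it a framed instanton $E(D)$, of instanton number $\dim V$.
Every framed instanton is isomorphic to some $E(D)$, and $E(D)\cong E(D')$ if
and only if $D\cong D'$.
\end{thm}

\section{A Winding Number Calculation}

\subsection{One rotation}

A \emph{grading} of ADHM data is an orthogonal decomposition
$V=\bigoplus_sV_s$ for which $\alpha_1,\alpha_2,a,b$ are, respectively, sums of
blocks
\begin{equation}\label{eq:blocks}
\begin{aligned}
\beta_s&:V_s\to V_s, &\qquad \gamma_j&:V_{j+\hf}\to V_{j-\hf},\\
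a_j&:V_{j+\hf}\to W_j, & b_j&:W_j\to V_{j-\hf}.
\end{aligned}
\end{equation}
It splits $K$ into the subspaces $K_j=V_{j+\hf}\oplus V_{j-\hf}\oplus W_j$.

\begin{lem}\label{lem:stable}
For ADHM data, a subspace of $\ker a$ preserved by $\alpha_1$ and $\alpha_2$ is
zero.
\end{lem}

\begin{proof}
On such a subspace $\alpha_1$ and $\alpha_2$ commute, by \eqref{eq:adhm}. If it
were non-zero it would contain a common eigenvector, with eigenvalues $-x$ and
$-y$ say, and $A(x,y)$ would kill this vector.
\end{proof}

\begin{prop}\label{prop:grading}
$E(D)$ is a monopole of mass $p$ if and only if $D$ has a grading. The grading
is then unique, and $E_j=E(D)\cap K_j$ at each point of $S^2_\infty$.
\end{prop}

\begin{proof}
Put $D^\theta=(\alpha_1,\,c\alpha_2,\,c^{1/2}\lambda a,\,c^{1/2}b\lambda^{-1})$
and $\rho=\diag(c^{-1/2},c^{1/2},\lambda)\in\mathrm{U}(K)$. Then $D^\theta$
satisfies \eqref{eq:adhm}, and its maps $A^\theta,B^\theta$ obey
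\[
A^\theta(x,cy)=c^{1/2}\rho A(x,y),\qquad B^\theta(x,cy)\rho=c^{1/2}B(x,y).
\]
So $D^\theta$ is again ADHM data, and the constant unitary matrix $\rho$ gives a
connection-preserving map $E(D)\to E(D^\theta)$ which covers $R_\theta$ and
equals $\lambda$ at $\infty$. An isomorphism $D^\theta\to D$ is a unitary $Q$ with
\begin{equation}\label{eq:Q}
\alpha_1Q=Q\alpha_1,\qquad \alpha_2Q=cQ\alpha_2,\qquad
aQ=c^{1/2}\lambda a,\qquad b\lambda=c^{1/2}Qb.
\end{equation}

If $D$ is graded, then for each $\theta$ the map $Q$ equal to $c^s$ on $V_s$
solves \eqref{eq:Q}. Hence $\tilde R_\theta=\diag(Q,Q,1)\rho$ is the required
lift. It equals $c^j$ on $K_j$, so $E_j=E(D)\cap K_j$.

Conversely, let $E(D)$ be a monopole. Fix $\theta=1$, so that the numbers $c^s$
are all distinct. Since $\rho\tilde R_\theta^{-1}:E(D)\to E(D^\theta)$ is an
isomorphism of framed instantons, Theorem \ref{thm:adhm} provides a unitary
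solution $Q$ of \eqref{eq:Q}. The eigenspaces $V_s=\ker(Q-c^s)$ are mutually
orthogonal, and by \eqref{eq:Q} the four maps act on them and on the $W_j$ as
in \eqref{eq:blocks}. Again by \eqref{eq:Q}, the sum of the remaining eigenspaces
of $Q$ is preserved by $\alpha_1,\alpha_2$ and killed by $a$. It is zero by Lemma
\ref{lem:stable}, so the $V_s$ form a grading.

Any grading consists of the eigenspaces of a solution $Q'$ of \eqref{eq:Q} with
$\theta=1$. The first three equations show that $\im(Q-Q')$ is preserved by
$\alpha_1,\alpha_2$ and killed by $a$. Hence $Q'=Q$, and the grading is unique.
\end{proof}

\subsection{The main calculation}

\begin{prop}\label{prop:jump}
For graded ADHM data and every $j$,
\[
\dim V_{j+\hf}-\dim V_{j-\hf}=\deg E_j .
\]
\end{prop}

\begin{proof}
Write $d_\pm=\dim V_{j\pm\hf}$. For $x\in\CC$ and a basis $u$ of the fibre of
$E_j\subset K_j$ at $x$ (empty if $W_j=0$), form the square matrix
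\[
M(x,u)=\left[\begin{array}{cc|c}
x+\beta_{j+\hf}&-\gamma_j^*&\\
\gamma_j&\bar x+\beta_{j-\hf}^*&\ u\ \\
a_j&b_j^*&
\end{array}\right].
\]
Its first two block columns are the restrictions of $A(x,0)$ to $V_{j+\hf}$ and
of $B(x,0)^*$ to $V_{j-\hf}$. The three block columns are thus injective with
mutually orthogonal images, and $M(x,u)$ is invertible.

Let $u$ be a continuous frame over the whole plane. Then $\det M(x,u)$ has no
zero in the plane, so its winding number on a large circle is $0$. Let $v=ut$
be a frame near $\infty$ whose value at $\infty$ is the standard basis of $W_j$.
Then $\det M(x,v)=\det M(x,u)\det t$ has winding number $\deg E_j$.

On the other hand, if the first two block columns of $M(x,v)$ are divided by
$x$ and $\bar x$, the result tends to the identity as $x\to\infty$. So
\[
\det M(x,v)=x^{d_+}\,\bar x^{d_-}\,\bigl(1+o(1)\bigr),
\]
which has winding number $d_+-d_-$.
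\end{proof}

\subsection{Discrete Nahm equations}

Written in the blocks \eqref{eq:blocks}, the equations \eqref{eq:adhm} read
\begin{align}
\beta_{j-\hf}\gamma_j-\gamma_j\beta_{j+\hf}+b_ja_j&=0,\label{eq:complex}\\
\bigl[\beta_{j+\hf},\beta_{j+\hf}^*\bigr]+\gamma_{j+1}\gamma_{j+1}^*
-\gamma_j^*\gamma_j+b_{j+1}b_{j+1}^*-a_j^*a_j&=0.\label{eq:real}
\end{align}
Since $a_j$ and $b_j$ vanish unless $j$ is one of the $p_i$, these are Chan's
\emph{$(N-1)$-interval discrete Nahm equations}, with his separate cases
written together.

\begin{defn}\label{def:solution}
Let $k_1,\dots,k_N$ be integers with sum zero and put $n_s=\sum_{p_i<s}k_i$.
Thus $n_s=k_1+\dots+k_i$ on $(p_i,p_{i+1})$, and $n_s=0$ outside $(p_1,p_N)$.
A \emph{solution of type $(p;k)$} is a family of matrices \eqref{eq:blocks},
with $V_s=\CC^{n_s}$, which satisfies \eqref{eq:complex}, \eqref{eq:real} and the
non-degeneracy condition
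\begin{equation}\label{eq:nondeg}
\text{no eigenvector of $\beta_{j+\hf}$ is killed by both $\gamma_j$ and $a_j$}
\end{equation}
for every $j$. (There are none if some $n_s$ is negative.) A \emph{gauge
transformation} is a family $g_s\in\mathrm{U}(n_s)$, acting by
\[
\beta_s\mapsto g_s\beta_sg_s^{-1},\quad
\gamma_j\mapsto g_{j-\hf}\gamma_jg_{j+\hf}^{-1},\quad
a_j\mapsto a_jg_{j+\hf}^{-1},\quad
b_j\mapsto g_{j-\hf}b_j.
\]
\end{defn}

Condition \eqref{eq:nondeg} will turn out to be the injectivity of $A$. Chan
imposes this on his monads in \cite[\S2]{Chan} without repeating it in his
definition of a solution. It cannot be dropped, since zero matrices of any size
satisfy \eqref{eq:complex} and \eqref{eq:real}. The families which violate it are
described in Section \ref{sec:final}.

\begin{thm}[Chan]\label{thm:main}
The ADHM construction gives a bijection between
\begin{enumerate}
\item solutions of type $(p;k)$, up to gauge transformations, and
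\item framed $\SU(N)$ hyperbolic monopoles of mass $p$ and charge $k$, up to
isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
Assemble a family of blocks \eqref{eq:blocks} into $D=(\alpha_1,\alpha_2,a,b)$.
As $\alpha_2$ is nilpotent, $A(x,y)$ is injective whenever $y\ne0$. The map
$A(x,0)$ is the direct sum of the maps
$(x+\beta_{j+\hf},\gamma_j,a_j):V_{j+\hf}\to K_j$, so it is injective for all $x$
exactly when \eqref{eq:nondeg} holds. Hence a solution of type $(p;k)$ is the same
as graded ADHM data $D$ with $V_s=\CC^{n_s}$. By Proposition \ref{prop:grading},
$E(D)$ is a monopole of mass $p$. By Proposition \ref{prop:jump}, its charges are
$n_{p_i+\hf}-n_{p_i-\hf}=k_i$.

Any monopole of mass $p$ and charge $k$ is isomorphic to some $E(D)$, and $D$ is
graded by Proposition \ref{prop:grading}. Only finitely many $V_s$ are non-zero,
so summing Proposition \ref{prop:jump} over $j<s$ gives $\dim V_s=n_s$. In
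orthonormal bases of the $V_s$, the data $D$ are a solution of type $(p;k)$.

Finally, two solutions give isomorphic monopoles if and only if their ADHM
data are isomorphic. Gradings are unique, so an isomorphism of the data
preserves each $V_s$. It is therefore a gauge transformation.
\end{proof}

The equivalence relation in \cite{Chan} also displays factors which act by
\begin{equation}\label{eq:phases}
a_{p_i}\mapsto\ell_ia_{p_i},\qquad b_{p_i}\mapsto b_{p_i}\ell_i^{-1},\qquad
\ell_i\in\mathrm{U}(1).
\end{equation}
With $\ell=\diag(\ell_1,\dots,\ell_N)$, the matrix $\diag(1,1,\ell)$ identifies
the old bundle with the new one, so \eqref{eq:phases} changes the framing by
$\ell$. These are all the changes of framing that commute with every $\lambda$,
and we may take $\det\ell=1$ because scalars are automorphisms of the bundle.
Thus Theorem \ref{thm:main} remains true if we also divide by \eqref{eq:phases}
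in (1) and forget the framing in (2).

\section{The Boundary Value of a Monopole}\label{sec:boundary}

The \emph{boundary value} of a monopole is the list of $\mathrm{U}(1)$
connections on the line bundles $E_{p_i}\to S^2_\infty$. Braam and Austin
\cite{BA} proved that it determines an $\SU(2)$ monopole. The same is asserted
for $\SU(N)$ in \cite[\S\S5--6]{Chan}. In higher rank, however, the spectral data
of a euclidean monopole comprise more than its spectral curves \cite{HM}. This
suggests that abelian data may not record how adjacent intervals are joined,
and the following example confirms it.

\begin{prop}
There are two $\SU(3)$ hyperbolic monopoles of mass $(-1,0,1)$ and charge
$(1,1,-2)$ which have the same boundary value but are not isomorphic, even
after their framings are forgotten.
\end{prop}

\begin{proof}
Here $V_{-\hf}=\CC$ and $V_{\hf}=\CC^2$. For $\varepsilon=\pm\ii$, take
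\begin{gather*}
\beta_{-\hf}=0,\qquad a_{-1}=\sqrt7,\qquad
\beta_{\hf}=\beta=\begin{bmatrix}0&1\\2&0\end{bmatrix},\qquad
b_1=\begin{bmatrix}3\\0\end{bmatrix},\\
\gamma_0=\begin{bmatrix}2&\varepsilon\end{bmatrix},\qquad
a_0=\sqrt2\begin{bmatrix}\varepsilon&1\end{bmatrix},\qquad b_0=\sqrt2 .
\end{gather*}
The equations \eqref{eq:complex} and \eqref{eq:real} amount to the identities
\begin{gather*}
\gamma_0\beta=\begin{bmatrix}2\varepsilon&2\end{bmatrix}=b_0a_0,\qquad
\gamma_0\gamma_0^*+b_0b_0^*=7=a_{-1}^*a_{-1},\\
[\beta,\beta^*]+b_1b_1^*=\diag(6,3)=\gamma_0^*\gamma_0+a_0^*a_0 .
\end{gather*}
Condition \eqref{eq:nondeg} holds because $7$ and $\diag(6,3)$ are invertible.
So each sign gives a monopole.

The fibre of $E_{-1}$ at $x$ is the orthogonal complement of $(x,\sqrt7)$ in
$K_{-1}=\CC^2$. The fibre of $E_1$ is the kernel of
$\begin{bmatrix}x+\beta&b_1\end{bmatrix}$ in $K_1=\CC^3$. Neither depends on
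$\varepsilon$, and so neither do the projected connections. As the structure
group is $\SU(3)$, we have $E_0\cong(E_{-1}\otimes E_1)^*$ as bundles with
connection. The two boundary values therefore agree.

If the monopoles were isomorphic, the two solutions would differ by a gauge
transformation and phases \eqref{eq:phases}. The unitary matrix $g_{\hf}$ would
commute with $\beta$, and hence with $\beta^*\beta=\diag(4,1)$. It would then be
diagonal, and a diagonal matrix commuting with $\beta$ is scalar. Since
$g_{-\hf}$ is also scalar, $(2,\ii)$ would be a multiple of $(2,-\ii)$, which is
false.
\end{proof}

Nor are these monopoles gauge equivalent over $H^3$ alone. Such an equivalence
would be an equivariant parallel unitary map between the two bundles over
$S^4\setminus S^2_\infty$. It would have bounded derivatives in local
trivialisations, and so would extend across the codimension two sphere. The
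step of \cite[\S5]{Chan} that fails is the recovery of the small monads from the
boundary value: here the two small monads of weight $0$ induce the same
connection but are not unitarily equivalent.

\section{Final Remarks}\label{sec:final}

\begin{enumerate}
\item The formula for the instanton number, which \cite{Chan} obtains by
localisation and matches with $\dim V$ by induction on $N$, is now the sum
\[
\dim V=\sum_sn_s=\sum_{i=1}^{N-1}(p_{i+1}-p_i)(k_1+\dots+k_i)
=-\sum_{i=1}^Np_ik_i .
\]

\item The proof of Theorem \ref{thm:main} never used $\dim W_j\le1$. It applies
unchanged to repeated masses, that is, to arbitrary symmetry breaking. The
space $W_j$ then has dimension equal to the multiplicity of the mass $j$, and
the charges are the degrees of the bundles $E_j$. As in \cite{Chan}, masses with
non-integral differences are not covered.

\item Suppose that matrices of the sizes in Definition \ref{def:solution}
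satisfy \eqref{eq:complex} and \eqref{eq:real} but not \eqref{eq:nondeg}. Then
$A(x,0)w=0$ for some $x$ and some non-zero $w$ in one $V_s$. Since $BB^*=A^*A$,
also $B(x,0)^*w=0$. So $w$ is an eigenvector of $\alpha_1$ and $\alpha_1^*$ which
is killed by $\alpha_2$, $\alpha_2^*$, $a$ and $b^*$, and the line $\CC w$ splits
off orthogonally. After finitely many such steps we reach graded ADHM data,
which by Proposition \ref{prop:jump} form a solution of another type $(p;k')$.
A degenerate family is thus a monopole of smaller instanton number together
with some uncoupled $1\times1$ blocks $\beta$, each marking a point of the
boundary plane. This is the unitary counterpart of the stratification in
\cite[\S2(iv)]{Nak}.
\end{enumerate}

\end{document}
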